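# Bayesian clustering of high-dimensional data under misspecification: how many clusters, and how much repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive priors are meant to protect Bayesian mixtures from the spurious clusters caused by a misspecified kernel. We determine when they do so for Gaussian location mixtures in which the sample size $n$ and the dimension $p$ grow polynomially together. Let $\sigma^2>1$ be the sub-Gaussian variance proxy of the noise, in units of the kernel variance. For a broad class of noise laws, the posterior breaks every large group into clusters of size $p\log p/\{2(\sigma^2-1)\}$. The number of clusters is therefore asymptotic to $2(\sigma^2-1)n/(p\log p)$, and this law is the same for Poisson, Strauss and anisotropic determinantal priors. A hard-core prior restores consistency, with a sharp threshold at the range $2\{\sigma+(\sigma^2-1)^{1/2}\}\{\log(n/p)\}^{1/2}$. Below this range the posterior finds $(n/p)^{1+o(1)}$ clusters, and above it the true number.

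KEYWORDS: Determinantal point process; Hard-core process; Misspecification; Model-based clustering; Number of clusters.

## 1 Introduction

We study the number of clusters that a Bayesian mixture reports for data $y_1,\dots,y_n\in\mathbb R^p$ when its kernel is wrong. The working model is

$$
y_i\mid \boldsymbol w,\boldsymbol\theta\overset{\rm iid}{\sim}\sum_{h=1}^m w_h\,\mathcal N_p(\theta_h,I_p),\qquad \boldsymbol w\mid m\sim{\rm Dirichlet}(\alpha,\dots,\alpha),\tag{1}
$$

with a prior on $m$ and on the centres $\boldsymbol\theta=(\theta_1,\dots,\theta_m)$; see Miller and Harrison (2018). The clusters are the components to which some observation is allocated. Their number is $K_n$ and their sizes are $n_1,\dots,n_{K_n}$.

Two failures of such models are known. For fixed $p$, Cai et al. (2021) prove that the posterior number of components diverges when the truth is in the Kullback–Leibler support of the prior but is not a finite mixture of the kernel. They do not give a rate. For fixed $n$ and $p\to\infty$, Chandra et al. (2023) show that the posterior can degenerate to one cluster or to $n$ singletons.

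Other results address neighbouring questions. Guha et al. (2021) give contraction rates for the mixing measure under misspecification in fixed dimension. Ascolani (2026) shows that well-specified Dirichlet process mixtures find order $\log n$ clusters. Yao et al. (2022) fit (1) with a sparse prior to high-dimensional data with a different covariance, and bound the estimation and misclustering errors. To our knowledge, the growth of $K_n$ under misspecification is unknown when $n$ and $p$ are both large.

The usual remedy is a prior that keeps the centres apart (Petralia et al., 2012; Xu et al., 2016; Xie and Xu, 2020; Beraha et al., 2022). Ghilotti et al. (2025) bring this idea to high-dimensional data through an anisotropic determinantal point process (DPP). They support its robustness by simulation, and argue that repulsion should increase with the sample size. In practice the amount of repulsion is calibrated heuristically or after fitting (Duan, 2026). Two questions remain: how many spurious clusters does misspecification create, and how much repulsion removes them?

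### 1.1 Bayesian clustering via repulsive mixtures

We give the centres a point process prior, conditioned to be nonempty. Thus $(m,\boldsymbol\theta)$ has density proportional to $J(\boldsymbol\theta)/m!$ for $m\ge1$, where $J$ is symmetric and $J(\emptyset)=1$.

For a Poisson process, $J$ is the product of the intensities at the points. A Strauss process multiplies this by a fixed factor in $(0,1)$ for each pair closer than a fixed distance. A DPP on a compact set $R$, whose kernel defines an operator $\mathcal K$ of norm less than one, has $J(\boldsymbol\theta)=\det\{\mathcal C(\theta_h,\theta_{h'})\}$ with $\mathcal C=\mathcal K(I-\mathcal K)^{-1}$ (Lavancier et al., 2015). The Gaussian-like DPP of Ghilotti et al. (2025) has kernel

$$
\mathcal K(x,x')=\rho\exp\{-(x-x')^\top\Xi(x-x')/2\},\qquad \rho<\rho_{\max}=(2\pi)^{-p/2}(\det\Xi)^{1/2},\tag{2}
$$

where the positive definite matrix $\Xi$ carries the anisotropy. Finally, any $J$ can be given a *hard core* of range $r$ by setting it to zero whenever two centres are closer than $r$.

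### 1.2 Our contributions

Our first contribution is an exact first-order law for the number and sizes of the clusters (Theorem 2.2). There is a characteristic size $n_*$, of order $p\log p$, into which large groups are broken. The number of clusters grows linearly in $n$, and the noise enters only through one constant. The usual repulsive priors change neither the rate nor the constant. When no group is larger than $n_*$, the groups are recovered without any repulsion (Theorem 2.3).

Our second contribution is the exact range of hard-core repulsion that restores consistency (Theorem 2.4). The transition is abrupt, since a slightly shorter range leaves the growth exponent of $K_n$ unchanged.

The proofs are in the Appendix and borrow several classical ideas. We view a mixture as a codebook, as in rate–distortion theory (Rose, 1994; Kostina and Verdú, 2012), and compare it with the random energy model of Derrida (1981). The comparison uses Gaussian interpolation (Talagrand, 2011, Section 1.3) and the tilting argument of Bahadur and Ranga Rao (1960).

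## 2 Posterior behaviour of the number of clusters

### 2.1 Data and priors

Let $R=[-\tau/2,\tau/2]^p$, and write $|\cdot|$ for the Euclidean norm. All limits are taken with $p\to\infty$ and $p\le n\le p^{C_0}$ for a fixed $C_0$. An event holds *a posteriori* if its posterior probability tends to one in probability.

**Assumption A.** We have $y_i=\theta^*_{z_i}+\varepsilon_i$ for deterministic labels $z_i\in\{1,\dots,k_0\}$, with $k_0$ fixed. Group $l$ has size $N_l\ge c_0n$, for a fixed $c_0>0$, and centre $\theta_l^*\in R/2$. The minimal distance $d_*$ between the true centres satisfies $d_*^2/\log n\to\infty$, with $d_*=\infty$ if $k_0=1$. The $\varepsilon_i$ are iid copies of a vector $\varepsilon$ such that, for a fixed $\sigma\ge1$,

$$
\mathbb E\,e^{t\cdot\varepsilon}\le e^{\sigma^2|t|^2/2},\qquad t\in\mathbb R^p .
$$

This suffices for the consistency results. The results on overfitting need the constant $\sigma$ to be attained.

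**Assumption B.** The vector $\varepsilon$ consists of iid blocks with a fixed dimension and a fixed law. Each block is the sum of a $\mathcal N(0,\eta^2I)$ vector, $\eta>0$, and an independent vector. The log moment generating function $\psi$ of a block satisfies
$$\sigma^2=\sup_{t\ne0}2\psi(t)/|t|^2>1.$$
Either the blocks are Gaussian, or the upper limit of $2\psi(t)/|t|^2$ is less than $\sigma^2$ both as $|t|\to0$ and as $|t|\to\infty$.

For example, let the coordinates be iid with mean zero and variance one, each the sum of a bounded variable and an independent Gaussian error. Assumption B then holds as soon as the skewness is nonzero or the excess kurtosis is positive. It also holds for standard Gaussian coordinates that come in independent pairs with correlation $\varrho\in(0,1)$, in which case $\sigma^2=1+\varrho$.

We call a prior *soft* if it satisfies two conditions.

- **(P1)** For a constant $A$ and every configuration $\boldsymbol\theta$, including the empty one, $J(\boldsymbol\theta\cup u)\le A\tau^{-p}J(\boldsymbol\theta)$ for all $u$, and $\int J(\boldsymbol\theta\cup u)\,du\le AJ(\boldsymbol\theta)$.
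- **(P2)** We have $J(\boldsymbol\theta)\ge\exp\{-o(kp\log p)\}$, uniformly over configurations of $k\le n$ points of $R$ whose squared pairwise distances are at least $\log k$.

Both conditions are immediate for Poisson and Strauss processes whose base intensity is a fixed multiple of $\mathcal N_p(0,\tau^2I_p)$ or of the uniform density on $R$. They also hold for DPPs.

**Proposition 2.1.** *The DPP on $R$ with kernel (2) is soft if $\rho\tau^p$ is bounded away from zero and infinity, $\rho/\rho_{\max}$ is bounded away from one, and the eigenvalues of $\Xi$ are bounded away from zero.*

Here $\rho\tau^p$ is the expected number of points, and $\rho/\rho_{\max}$ is the strength of repulsion of Ghilotti et al. (2025). If that strength is fixed, the last condition holds whenever $\Xi$ has a bounded condition number.

Throughout, $\alpha$ and $\tau$ are fixed, and $\tau$ exceeds a constant that depends only on $k_0$, $\sigma$ and the law of a block. This makes the prior diffuse enough to exclude the degeneracy to singletons.

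### 2.2 Soft repulsion

For $\sigma>1$ define

$$
n_*=\frac{p\log p}{2(\sigma^2-1)} .
$$

**Theorem 2.2.** *Let Assumptions A and B hold, let the prior be soft, and let $n/n_*\to\infty$. Then, for every $\delta>0$, a posteriori*

$$
\sum_{h=1}^{K_n}|n_h-n_*|\le\delta n,\qquad\text{and hence}\qquad\left|\frac{K_n\,p\log p}{2(\sigma^2-1)\,n}-1\right|\le\delta .
$$

The formula expresses a balance. Splitting $N$ observations into $k$ clusters can raise the log-likelihood by about $(\sigma^2-1)N\log k$, while each centre costs about $(p/2)\log p$ in prior mass. The optimum is $k=N/n_*$. Soft repulsion adds $o(p\log p)$ to the cost of a centre, so it does not affect this balance.

The extra clusters cannot be removed by discarding a small fraction of the data, because almost every observation lies in a cluster of size close to $n_*$. In particular, two observations drawn at random from the same group are clustered together with probability tending to zero.

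We say that the posterior *recovers the groups* if, a posteriori, $K_n=k_0$ and all but $o(n)$ observations are correctly allocated.

**Theorem 2.3.** *Let Assumption A hold and let the prior be soft. The posterior recovers the groups if either (i) $\sigma=1$, or (ii) $\sigma>1$ and $\max_lN_l\le n_*$.*

High dimension therefore protects against misspecification up to sample sizes of order $p\log p$, and by Theorem 2.2 no further. Case (i) allows non-Gaussian noise, such as independent uniform coordinates of variance one. The condition $\sigma=1$ is the gradient criterion of Lindsay (1983) for one Gaussian to be the best mixture approximation of a group. More generally, $\sigma^{-2}$ is the constant in the central condition of van Erven et al. (2015) for the Gaussian location model.

### 2.3 A threshold for the repulsion range

Define

$$
r_*=2\left(\sigma+\sqrt{\sigma^2-1}\right)\sqrt{\log(en/p)} .
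$$

**Theorem 2.4.** *Let Assumption A hold with $\sigma>1$, and fix $\delta>0$. Give a soft prior a hard core of range $r=r_n\le d_*/2$.*

*(i) If $r\ge(1+\delta)r_*$, the posterior recovers the groups.*

*(ii) If $r\le(1-\delta)r_*$, Assumption B holds and $n\ge p^{1+\delta}$, then for every $\delta'>0$, a posteriori $(n/p)^{1-\delta'}\le K_n\le(n/p)^{1+\delta'}$.*

Part (i) requires neither independent coordinates nor a noise density, and an upper bound on $\sigma$ is enough to choose $r$. The critical range is of order $(\log n)^{1/2}$. It is much smaller than the typical distance between observations of the same group, which under Assumption B is of order $p^{1/2}$.

### 2.4 Unknown variance and latent mixtures

These phenomena persist when the kernel variance is learned.

**Proposition 2.5.** *Replace $I_p$ in (1) by $vI_p$. Give $v$ an independent prior whose support is a compact interval of $(0,\infty)$ with $1$ in its interior, and whose density is bounded away from zero on it. Suppose that Assumption B holds, $\mathbb E|\varepsilon|^2=p$, and $\tau$ is large enough. Then Theorems 2.2, 2.3(ii) and 2.4 remain valid.*

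Consider next the latent mixture of Chandra et al. (2023) and Ghilotti et al. (2025), with known loadings $\Lambda$ and a known common marginal covariance $\Omega$. Its components are $\mathcal N_p(\Lambda\mu_h,\Omega)$, with $\mu_h\in\mathbb R^d$. The statistics $(\Lambda^\top\Omega^{-1}\Lambda)^{-1/2}\Lambda^\top\Omega^{-1}y_i$ are sufficient, and they follow (1) in dimension $d$ with $\theta_h=(\Lambda^\top\Omega^{-1}\Lambda)^{1/2}\mu_h$.

When our assumptions hold for these statistics, the theorems apply with $d$ in place of $p$. The hard core is then measured by the Mahalanobis distance between the $\Lambda\mu_h$, so it is anisotropic in the latent space. For a given $\sigma$, reducing the dimension also reduces $n_*$, and with it the protection against misspecification.

## 3 Discussion

In high dimension, a misspecified Gaussian mixture has a cluster size of its own, determined by the dimension and by the variance proxy of the noise. Repulsion of fixed range leaves that size unchanged. A hard core removes the spurious clusters once its range exceeds $r_*$.

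The results require the dimension of the mixture to grow. They do not cover the small latent dimensions in the simulations of Ghilotti et al. (2025), where a DPP can still give finite-sample gains. We have not treated unknown loadings, cluster-specific covariances or heavy-tailed noise. The error terms also decay only logarithmically, so $n_*$ and $r_*$ should not be read as accurate finite-sample approximations.

# Appendix

## S1 Further notation and preliminary bounds

### S1.1 Notation

Positive constants $C,c$ may change from line to line and do not depend on $n$, $p$ or $k$. Error terms in posterior bounds are uniform in $k\le n$. We write "whp" for "with sampling probability tending to one". The prior is soft, with a hard core of range $r\in[0,d_*/2]$; adding a hard core preserves (P1). Put

$$
\lambda=\tfrac p2\log p,\qquad\beta=\sigma^{-2},\qquad W_\theta(\varepsilon)=\theta\cdot\varepsilon-|\theta|^2/2 .
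$$

For labels $\boldsymbol c\in\{1,\dots,k\}^n$ with counts $n_h$, let

$$
\mathcal L(\boldsymbol c,\boldsymbol\theta)=\sum_iW_{\theta_{c_i}-\theta^*_{z_i}}(\varepsilon_i),\qquad\pi_k(\boldsymbol c)=\frac{\prod_h(\alpha)_{n_h}}{(k\alpha)_n},
$$

where $(x)_j$ is the rising factorial. These are the log-likelihood, up to a constant, and the prior probability of the labels given $m=k$. For $k\le n$,

$$
n^{-Ck}\prod_h(n_h/n)^{n_h}\le\pi_k(\boldsymbol c)\le\prod_h(n_h/n)^{n_h}.\tag{S.1}
$$

The upper bound holds because $\pi_k(\boldsymbol c)$ is an average of $\prod_h w_h^{n_h}$. The lower bound follows from $(\alpha)_j\ge\alpha(j-1)!$ for $j\ge1$, from $(k\alpha)_n\le n!\,(n+1)^{\lceil k\alpha\rceil}$, and from $\prod_h n_h!/n!\ge\prod_h(n_h/n)^{n_h}$.

Define

$$
Z=\sum_{m\ge1}\frac1{m!}\sum_{\boldsymbol c}\pi_m(\boldsymbol c)\int J(\boldsymbol\theta)e^{\mathcal L(\boldsymbol c,\boldsymbol\theta)}d\boldsymbol\theta,\qquad Z_0=\prod_l(N_l/n)^{N_l}.
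$$

A *state* is a partition of the observations together with one centre for each cluster. Let $Q$ be the measure with density $J\pi_ke^{\mathcal L}$ on states with $k$ clusters. Its total mass is at most $Z$. Integrating out $j$ non-allocated centres multiplies this density by at most $A^j/j!$, by (P1) and because $\pi_m$ decreases in $m$. Hence the posterior satisfies $\Pi(\cdot\mid\boldsymbol y)\le e^AQ(\cdot)/Z$.

For a nonempty set $S$ of indices, put $X_S=|S|^{-1/2}\sum_{i\in S}\varepsilon_i$. Integrating the bound in Assumption A against a Gaussian $t$ gives

$$
\mathbb E\,e^{b|X_S|^2/2}\le(1-b/\beta)^{-p/2},\qquad0<b<\beta.\tag{S.2}
$$

By a union bound, whp $|X_S|^2\le C(p+|S|\log n)$ for all $S$. We work on this event. It implies that, for all $S$ and $\theta$,

$$
-C(p+|S|\log n)-|S||\theta|^2\le\sum_{i\in S}W_\theta(\varepsilon_i)\le C(p+|S|\log n)-|S||\theta|^2/4.\tag{S.3}
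$$

Finally, restrict $Z$ to $m=k_0$, $\boldsymbol c=\boldsymbol z$, and $\theta_l$ in the cube of side $n^{-1/2}$ centred at $\theta_l^*$. The average of $\mathcal L$ over these cubes is $-p/24$. Jensen's inequality, (P2) and (S.1) give

$$
Z\ge Z_0\exp\{-\tfrac12k_0p\log n-o(\lambda)\}\ge e^{-Cn\log n}.\tag{S.4}
$$

### S1.2 Reduction to a single group

Let $B$ be the ball around the origin of radius $(C_2\log n)^{1/2}$, where $C_2$ is chosen in the next proof, and let $B_l=\theta_l^*+B$. These balls are eventually disjoint. By Stirling's formula, both $B$ and $2B$ have volume $\exp\{-\lambda+O(p\log\log n)\}$.

For labels $\boldsymbol c\in\{1,\dots,k\}^N$ of the $N=N_l$ observations of group $l$, with empty labels allowed, put $H(\boldsymbol c)=\sum_hn_h\log(N/n_h)$. Note that $\sum_{\boldsymbol c}e^{-H(\boldsymbol c)}\le(N+1)^k$. Define

$$
I_l(k)=\sum_{\boldsymbol c}e^{-H(\boldsymbol c)}\int\exp\Big\{\sum_{i:z_i=l}W_{\theta_{c_i}}(\varepsilon_i)\Big\}d\boldsymbol\theta,
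$$

where the integral is over the configurations in $B^k$ that respect the hard core.

**Lemma S1.1.** *There is a set $\mathcal G$ of states, which holds a posteriori, on which every centre lies in some $B_l$, each $B_l$ contains $k_l\ge1$ centres, and $T=\{i:\theta_{c_i}\notin B_{z_i}\}$ has $o(n)$ elements. With $k=\sum_l k_l$,*

$$
Q(\mathcal G,\ k_1,\dots,k_{k_0})\le Z_0\,e^{Ckp}\prod_lI_l(k_l).\tag{S.5}
$$

*Let $\boldsymbol c'$ be obtained by moving each $i\in T$ to the centre nearest to $\theta_{z_i}^*$. If a condition on the labels $\boldsymbol c'$ of group $l$ is added on the left of (S.5), the sum in $I_l$ may be restricted by that condition.*

*Proof.* *Step 1: every true centre has a centre nearby.* Let $D=\sum_i|\theta_{c_i}-\theta^*_{z_i}|^2$. Applying (S.3) to each intersection of a cluster with a group gives $\mathcal L\le C(kp+n\log n)-D/4$. Use one factor $e^{-D/8}$ to integrate over the centres, which gives at most $(8\pi)^{kp/2}$. Since $J\le(A\tau^{-p})^k$,

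$$
Q(D>C_1n\log n)\le e^{(C-C_1/8)n\log n}\sum_{k\ge1}(A\tau^{-p}e^{Cp})^k .
$$

The constant $C$ does not depend on $\tau$. For large $\tau$ and $C_1$, (S.4) shows that $D\le C_1n\log n$ a posteriori. In that case every $\theta_l^*$ has a centre within squared distance $(C_1/c_0)\log n$.

*Step 2: no centre is far from all true centres.* Take $C_2>C_1/c_0$. Consider a state with $D\le C_1n\log n$ in which a cluster $S$ has its centre $u$ outside all the $B_l$. Delete $u$, and move each $i\in S$ to the centre nearest to $\theta^*_{z_i}$. The old state is determined by the new state, $S$ and $u$.

The ratio of old to new values of $J$ is at most $A\tau^{-p}$. The ratio of label probabilities is at most $(\alpha)_{|S|}\le(\alpha+n)^{|S|}$. By (S.3), the old log-likelihood exceeds the new one by at most

$$
Cp+C'|S|\log n-\tfrac14\sum_{i\in S}|u-\theta^*_{z_i}|^2,
$$

where $C$ and $C'$ do not depend on $\tau$ or $C_2$. Integrate over $u$ as in Step 1, and sum over the at most $n^j$ sets $S$ of size $j$. The states considered have $Q$-mass at most

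$$
Z\,A\tau^{-p}e^{Cp}\sum_{j\ge1}n^{(C''-C_2/8)j}.
$$

This is $o(Z)$ for large $\tau$ and $C_2$.

Let $\mathcal G$ be the set of states with $D\le C_1n\log n$ and all centres in $\bigcup_lB_l$. For $i\in T$ we have $|\theta_{c_i}-\theta^*_{z_i}|\ge d_*/2$, so $|T|\le4D/d_*^2=o(n)$.

*Step 3: removing misallocations.* Fix the centres. By (S.3),

$$
\mathcal L(\boldsymbol c,\boldsymbol\theta)-\mathcal L(\boldsymbol c',\boldsymbol\theta)\le Ckp+C|T|\log n-|T|d_*^2/16 .
$$

Also $\pi_k(\boldsymbol c)\le n^{C|T|}\pi_k(\boldsymbol c')$, and at most $(nk)^j$ labellings with $|T|=j$ give the same $\boldsymbol c'$. Since $d_*^2/\log n\to\infty$, summing over $j$ shows that replacing the labellings $\boldsymbol c$ by their images $\boldsymbol c'$ costs at most a factor $e^{Ckp}$.

Order the centres by ball. By (S.1), $\pi_k(\boldsymbol c')\le Z_0\prod_le^{-H_l}$, where $H_l$ is $H$ evaluated on group $l$. Moreover, $J$ is at most $e^{Ckp}$ times the indicator of the hard core. The sum and the integral now factorize over the groups, which gives (S.5). ∎

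### S1.3 Entropy and repulsion

For labels of one group, let $G(\boldsymbol c)=1-\sum_h(n_h/N)^2$. For every $x\ge0$,

$$
H(\boldsymbol c)\le(1+x)N\,G(\boldsymbol c)+kNe^{-x}.\tag{S.6}
$$

To see this, take $w\in(0,1]$. We have $w^2\log(1/w)\le w(1-w)$ and $w(1-w)\{\log(1/w)-x\}\le e^{-x}$. Adding these gives $w\log(1/w)\le(1+x)w(1-w)+e^{-x}$. Now sum over $w=n_h/N$.

**Lemma S1.2.** *Fix $b\in(0,\beta)$ and $\kappa\ge1$. Whp, for all $l$ and $k\le n$,*

$$
\log I_l(k)\le-\tfrac p2\log n-(k-1)\lambda+o(k\lambda)+\max_{\boldsymbol c}\Big\{\Big(\frac\kappa b-1\Big)H(\boldsymbol c)-\Big(1-\frac1\kappa\Big)\frac{r^2}4N_l\,G(\boldsymbol c)\Big\}.\tag{S.7}
$$

*If $\sigma=1$, the bound also holds with the maximum omitted.*

*Proof.* Let $U(\boldsymbol c)=\frac12\sum_h|X_{S_h}|^2$, where the $S_h$ are the nonempty clusters. By (S.2) and Markov's inequality, whp for all $k$,

$$
\sum_{\boldsymbol c}e^{bU(\boldsymbol c)-H(\boldsymbol c)}\le e^{Ckp}.\tag{S.8}
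$$

In particular, $bU\le H+Ckp$ for every labelling.

Put $\bar\theta=\sum_h n_h\theta_h/N$ and $V=\sum_hn_h|\theta_h-\bar\theta|^2$. The hard core gives

$$
V=\frac1{2N}\sum_{h,h'}n_hn_{h'}|\theta_h-\theta_{h'}|^2\ge\frac{r^2}2N\,G(\boldsymbol c).
$$

With $\bar\varepsilon$ the mean noise of the group, the exponent in $I_l$ equals

$$
NW_{\bar\theta}(\bar\varepsilon)+F,\qquad F=\sum_i\varepsilon_i\cdot(\theta_{c_i}-\bar\theta)-V/2 .
$$

Change variables to $\bar\theta$ and the differences $\theta_h-\theta_1\in2B$, $h\ge2$. The Jacobian is one, and $F$ depends only on the differences. The integral over $\bar\theta$ is at most $(2\pi/N)^{p/2}e^{N|\bar\varepsilon|^2/2}$, which is at most $n^{-p/2}e^{Cp}$ whp. By the Cauchy–Schwarz inequality,

$$
F\le\sqrt{2UV}-V/2\le\kappa U-(1-1/\kappa)V/2 .
$$

Hence $F-bU$ is at most the maximum in (S.7) plus $Ckp$. Combining this with (S.8) and the volume of $(2B)^{k-1}$ proves (S.7).

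If $\sigma=1$, then $\mathbb Ee^F\le1$ for fixed labels and differences. Markov's inequality then bounds the sum over labels of the integral over differences by $e^{Ckp}\,{\rm vol}(2B)^{k-1}$, whp for all $k$. ∎

## S2 The best mixture with $k$ components

Assumption B holds in this section, so $\beta<1$. We write $W_\theta=W_\theta(\varepsilon)$. Sub-Gaussianity gives

$$
\mathbb Ee^{\beta W_\theta}\le1,\qquad\mathbb Ee^{\beta(W_\theta+W_{\theta'})}\le e^{\beta\,\theta\cdot\theta'}.\tag{S.9}
$$

### S2.1 A uniform tail bound

Let $\mathcal T=\{t\ne0:2\psi(t)=\sigma^2|t|^2\}$. This set is nonempty, and it is compact for non-Gaussian blocks. Let $t_*$ minimize $t^\top\nabla^2\psi(t)t/|t|^2$ over $\mathcal T$, and call the minimum $v_0$. In the Gaussian case, $t_*$ is any top eigenvector of the covariance and $v_0=\sigma^2$. Put $a=\sigma^2t_*$. Since $t_*$ minimizes $\sigma^2|t|^2/2-\psi(t)$, we have $a=\nabla\psi(t_*)$. Define

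$$
q(x)=\frac{e^{-\beta x}}{\beta\sqrt{4\pi v_0x}},\qquad x>0 .
$$

**Lemma S2.1.** *(i) As $x\to\infty$, $\sup_{p,\theta}P(W_\theta>x)\le\{1+o(1)\}q(x)$.*

*(ii) Let $\theta$ equal $a$ on $s$ blocks and zero elsewhere. As $s\to\infty$, $P(W_\theta>x)=\{1+o(1)\}q(x)$ uniformly for $|x-s|a|^2/2|\le s^{1/4}$.*

*Proof.* Let $\theta^{(j)}$ be the blocks of $\theta$, and let $t_j=\beta\theta^{(j)}$. Let $\tilde P$ have density proportional to $e^{\beta W_\theta}$. Under $\tilde P$ the blocks are independent and block $j$ is tilted by $t_j$. If $\tilde f$ is the density of $W_\theta$ under $\tilde P$, then

$$
P(W_\theta>x)=e^{-D}\int_x^\infty e^{-\beta y}\tilde f(y)\,dy,\qquad D=\sum_j\{\sigma^2|t_j|^2/2-\psi(t_j)\}\ge0.\tag{S.10}
$$

We use the following local limit theorem. Take a partial sum of the variables $\theta^{(j)}\cdot\varepsilon^{(j)}$ in which the $t_j$ lie in a fixed compact set and the total variance tends to infinity. Under $\tilde P$, its standardized density converges uniformly to the normal density. Indeed, Lyapunov's theorem gives pointwise convergence of the characteristic functions. The Gaussian part of each block survives tilting and bounds them by $e^{-cu^2}$. Dominated convergence in the inversion formula gives the claim.

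In (ii), $D=0$, and under $\tilde P$ the variable $W_\theta$ has mean $s|a|^2/2$ and variance $v_0s|a|^2$. The local limit theorem and (S.10) give the result.

For (i) with Gaussian blocks, $P(W_\theta>x)$ is at most the standard normal tail at $(x+|\theta|^2/2)/(\sigma|\theta|)\ge\sqrt{2x}/\sigma$. That tail is at most $q(x)$.

For non-Gaussian blocks, we may assume that $P(W_\theta>x)\ge q(x)$. The Chernoff bound

$$
P(W_\theta>x)\le\exp\Big\{-\beta x-\frac{\beta(x-|\theta|^2/2)^2}{2|\theta|^2}\Big\}
$$

then forces $|\theta|^2\sim2x$, and (S.10) forces $D=O(\log x)$.

Outside any neighbourhood of $\mathcal T$ we have $\sigma^2|t|^2/2-\psi(t)\ge c|t|^2$. Thus the blocks with $t_j$ in a small neighbourhood of $\mathcal T$ carry all but $O(\log x)$ of $|\theta|^2$. For any $\delta>0$, the neighbourhood can be chosen so that their partial sum eventually has $\tilde P$-variance at least $2(v_0-\delta)x$. Adding the remaining independent terms cannot increase the maximum of the density. Hence $\sup\tilde f\le\{1+o(1)\}\{4\pi(v_0-\delta)x\}^{-1/2}$, and (S.10) proves (i). ∎

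### S2.2 Comparison with independent components

For $k\ge1$, let $x_k$ solve $kq(x_k)=1$, and put

$$
b_k=ke^{-\beta x_k}=\beta\sqrt{4\pi v_0x_k},\qquad u_k=x_k-\log k .
$$

Then $x_k\sim\sigma^2\log k$, $b_k\asymp\{\log(ek)\}^{1/2}$, and

$$
u_k=(\sigma^2-1)\log k-\tfrac{\sigma^2}2\log x_k+\text{constant}.\tag{S.11}
$$

For weights $\boldsymbol w$ and centres $\theta_1,\dots,\theta_k$, define

$$
f=\sum_hw_he^{W_{\theta_h}},\qquad Y_h=kw_he^{W_{\theta_h}-x_k},\qquad Y=\sum_hY_h=fe^{-u_k}.
$$

Put $M(\boldsymbol w)=k^{-1}\sum_h(kw_h)^\beta$, which is at most one by concavity. By (S.9), $\mathbb EY^\beta\le\sum_h\mathbb EY_h^\beta\le b_k$.

Let $Y_\infty$ be the positive stable variable with Laplace transform $\exp\{-\Gamma(1-\beta)u^\beta\}$, and let $\gamma=\mathbb E\log Y_\infty$.

**Proposition S2.2.** *(i) Fix $M_0\in(0,1]$. As $k\to\infty$, uniformly over $p$, the centres, and weights with $M(\boldsymbol w)\le M_0$,*

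$$
\mathbb E\log\{Y+1/\log(ek)\}\le\gamma+\sigma^2\log M_0+o(1).
$$

*(ii) If $k\to\infty$ with $k\le p^{C_0}$, there are $k$ centres which, with equal weights, satisfy $\mathbb E\log Y\ge\gamma-o(1)$. Their coordinates are bounded by $|a|$, and*

$$
|\theta_h|^2\sim2\sigma^2\log k,\qquad\min_{h\ne h'}|\theta_h-\theta_{h'}|^2\sim4\sigma^2\log k,\qquad\mathbb E\max_hW_{\theta_h}\ge\{\sigma^2-o(1)\}\log k .
$$

Both parts use the identity

$$
\log y=\int_0^\infty(e^{-u}-e^{-uy})\,\frac{du}u.\tag{S.12}
$$

*Proof of (i).* *Step 1: marginal tails.* Let $y\ge y_0=\exp\{-(\log k)^{1/2}\}$. The event $Y_h>y$ is $W_{\theta_h}>x$, where $x=x_k+\log y-\log(kw_h)\ge c\log k$. By Lemma S2.1,

$$
P(Y_h>y)\le\{1+o(1)\}\,k^{-1}(kw_h)^\beta y^{-\beta}\sqrt{x_k/x}.
$$

The square root is bounded, and it is at most $1+o(1)$ when $kw_h\le\log k$. The other indices contribute at most $(\log k)^{\beta-1}$ to $M(\boldsymbol w)$. Therefore $\sum_hP(Y_h>y)\le\{M_0+o(1)\}y^{-\beta}$. For $y<y_0$, we use the bound $b_ky^{-\beta}$ instead. Integrating against $ue^{-uy}dy$ gives

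$$
\sum_h\mathbb E(1-e^{-uY_h})\le\{M_0+o(1)\}\Gamma(1-\beta)u^\beta+o(1)\,u,\tag{S.13}
$$

where the $o(1)$ terms do not depend on $u$.

*Step 2: making part of the noise independent across components.* Fix $u>0$ and let $\delta=(\log k)^{-1/2}$. For large $k$ we can write $\varepsilon=\varepsilon'+\sqrt\delta\,g$, with $g$ standard Gaussian and independent of $\varepsilon'$. Let $g_1,\dots,g_k$ be further independent copies of $g$. For $t\in[0,1]$, define $Y_h(t)$ by using in $Y_h$ the noise

$$
\varepsilon'+\sqrt{\delta t}\,g+\sqrt{\delta(1-t)}\,g_h ,
$$

and let $Y(t)=\sum_hY_h(t)$. The law of each $Y_h(t)$ does not depend on $t$. Gaussian integration by parts gives

$$
\frac d{dt}\mathbb Ee^{-uY(t)}=\frac\delta2\sum_{h\ne h'}\theta_h\cdot\theta_{h'}\;\mathbb E\big[u^2Y_h(t)Y_{h'}(t)e^{-uY(t)}\big].
$$

Let $\omega=(4/\beta)\log\log k$. Since $y^2e^{-y}\le1$, the pairs with $\theta_h\cdot\theta_{h'}\ge-\omega$ contribute at least $-\delta\omega/2$ in total.

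For the other pairs, use $ye^{-y}\le y^\beta$. Decoupling the Gaussian parts multiplies the second expectation in (S.9) by $\exp\{-\beta^2\delta(1-t)\theta_h\cdot\theta_{h'}\}$. So for large $k$ that expectation is at most $e^{\beta\theta_h\cdot\theta_{h'}/2}$. These pairs contribute at least

$$
-\delta u^{2\beta}b_k^2\sup_{x\ge\omega}xe^{-\beta x/2}=-o(1).
$$

Integrating over $t$ gives $\mathbb Ee^{-uY}\ge\mathbb Ee^{-uY(0)}-o(1)$.

*Step 3: Poisson approximation.* Given $\varepsilon'$, the $Y_h(0)$ are independent. Let $\xi_h=\mathbb E(1-e^{-uY_h(0)}\mid\varepsilon')$. Since $|e^{-\xi}-(1-\xi)|\le\xi^2$ on $[0,1]$, Jensen's inequality gives

$$
\mathbb Ee^{-uY(0)}=\mathbb E\prod_h(1-\xi_h)\ge\exp\Big(-\sum_h\mathbb E\xi_h\Big)-\sum_h\mathbb E\xi_h^2.\tag{S.14}
$$

We show that the last sum vanishes. The indices with $|\theta_h|^2\le\log k$ contribute at most

$$
u\sum\mathbb EY_h\le u\exp\{-u_k+\tfrac12(\sigma^2-1)\log k\}\to0 .
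$$

For the other indices, write $\xi_h^2$ as a conditional expectation over two conditionally independent copies of $Y_h(0)$, and use $1-e^{-y}\le y^{\beta/2}$. Computing the Gaussian part and applying (S.9) gives

$$
\mathbb E\xi_h^2\le u^\beta(kw_h)^\beta e^{-\beta x_k}e^{-\beta^2\delta|\theta_h|^2/4}.
$$

Their sum is at most $u^\beta b_k\exp\{-c(\log k)^{1/2}\}$, which also tends to zero.

*Step 4: conclusion.* Steps 1–3 show that $\liminf\mathbb Ee^{-uY}\ge\exp\{-M_0\Gamma(1-\beta)u^\beta\}$ for every $u>0$. Apply (S.12) to $Y+1/\log(ek)$ and take expectations. By (S.13), the integrand is at most $Cu^{\beta-1}$ for $u\le1$, and it is at most $e^{-u}$ for $u\ge1$. The reverse Fatou lemma bounds the upper limit by $\mathbb E\log(M_0^{1/\beta}Y_\infty)=\gamma+\sigma^2\log M_0$. ∎

*Proof of (ii).* Let $s=\lfloor2x_k/|a|^2\rfloor$. Choose the centres independently at random, each equal to $a$ on a uniformly chosen set of $s$ blocks and zero elsewhere. Two such sets share at least $j$ blocks with probability at most $(Cs^2/p)^j$. Expectations now include the choice of centres.

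Given $\varepsilon$, the $Y_h$ are iid. Hence $\mathbb Ee^{-uY}\le\mathbb Ee^{-k\xi}$, where $\xi=\mathbb E(1-e^{-uY_1}\mid\varepsilon)$. By Lemma S2.1(ii), for any fixed $u_0>0$,

$$
k\,\mathbb E\xi\ge\{1-o(1)\}\Gamma(1-\beta)u^\beta\quad\text{uniformly for }u_0\le u\le\log k .
$$

Centres with disjoint supports give independent variables. For centres that share $j$ blocks, we use $1-e^{-y}\le y^\beta$ and (S.9). This gives

$$
{\rm Var}(k\xi)\le u^{2\beta}b_k^2\sum_{j\ge1}e^{\beta|a|^2j}(Cs^2/p)^j\le Cu^{2\beta}(\log k)^3/p .
$$

By Chebyshev's inequality, $\limsup\mathbb Ee^{-uY}\le\exp\{-\Gamma(1-\beta)u^\beta\}$ for each fixed $u$. For the same reason,

$$
\mathbb Ee^{-uY}\le e^{-cu^\beta}+C(\log k)^3/p,\qquad1\le u\le\log k.\tag{S.15}
$$

For larger $u$, we use the inequality $\int_x^\infty e^{-u}du/u\le e^{-x}\log(1+1/x)$. Together with $Y\ge Y_1$ and the Cauchy–Schwarz inequality, it gives

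$$
\int_{\log k}^\infty\mathbb Ee^{-uY}\frac{du}u\le\big(\mathbb Ee^{-Y\log k}\big)^{1/2}\big\{\mathbb E\log^2(1+1/Y_1)\big\}^{1/2}.
$$

The second factor is $O(\log k)$, so the right side tends to zero by (S.15).

The integrand in (S.12) is at least $-1$ on $(0,1]$, and (S.15) controls it on $[1,\log k]$ up to a term whose integral vanishes. Fatou's lemma now gives $\mathbb E\log Y\ge\gamma-o(1)$.

The probability that some two supports share more than $\sqrt s$ blocks is at most $k^2(Cs^2/p)^{\sqrt s}=o(1/p)$. For any fixed centres, $\mathbb E\log Y\le\sigma^2\log b_k$. So there is a deterministic choice with all overlaps at most $\sqrt s$ and $\mathbb E\log Y\ge\gamma-o(1)$. It has the stated norms and distances.

Finally, $Y\le(\max_hY_h)^{1-\beta}\sum_hY_h^\beta$. Hence $(1-\beta)\,\mathbb E\log\max_hY_h\ge\mathbb E\log Y-\log b_k$, and so $\mathbb E\max_hW_{\theta_h}\ge x_k-O(\log\log k)$. ∎

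## S3 Proofs of the main results

### S3.1 Proof of Proposition 2.1

Let $s_0<1$ bound $\rho/\rho_{\max}$, which in turn bounds the operator norm of $\mathcal K$. By Mercer's theorem, $\mathcal K\preceq\mathcal C\preceq\mathcal K/(1-s_0)$ as positive definite kernels. Fischer's inequality gives $J(\boldsymbol\theta\cup u)\le J(\boldsymbol\theta)\rho/(1-s_0)$ for $u\in R$, and $J$ vanishes outside $R$. This proves (P1).

For (P2), suppose that $\Xi\succeq cI$. We have $J\ge\det\{\mathcal K(\theta_h,\theta_{h'})\}$. By the Schur product theorem, the least eigenvalue of this matrix is at least $\rho$ times that of

$$
\big[e^{-c|\theta_h-\theta_{h'}|^2/2}\big]=\mathbb E\big[e^{i\omega\cdot(\theta_h-\theta_{h'})}\big],\qquad\omega\sim\mathcal N_p(0,cI).
$$

If instead $\omega\sim\mathcal N_p(0,6I)$, the off-diagonal entries are at most $k^{-3}$, so the least eigenvalue is at least $7/8$. Restricting this expectation to $|\omega|^2\le12p$ changes the eigenvalues by at most $ke^{-c'p}=o(1)$. On that ball, the density of $\mathcal N_p(0,cI)$ is at least $e^{-Cp}$ times that of $\mathcal N_p(0,6I)$. Since the matrix inside the expectation is positive semidefinite, $J\ge(\rho e^{-Cp})^k\ge e^{-C'kp}$. ∎

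### S3.2 Proof of Theorems 2.3 and 2.4(i)

Combine (S.4), (S.5) and Lemma S1.2. For $k=\sum_lk_l$,

$$
\Pi(\mathcal G,\ k_1,\dots,k_{k_0}\mid\boldsymbol y)\le\exp\Big\{-(k-k_0)\lambda+o(k\lambda)+\sum_l\mathcal M_l\Big\},
$$

where $\mathcal M_l$ is the maximum in (S.7) for group $l$. It suffices to prove that $\mathcal M_l\le0.8(k_l-1)\lambda+o(k_l\lambda)$. The bound is then at most $e^{-ck\lambda}$ for $k>k_0$, and its sum over all such count vectors tends to zero. Lemma S1.1 gives $K_n\ge k_0$ and the bound on misallocations.

If $\sigma=1$, the terms $\mathcal M_l$ are absent.

If $N_l\le n_*$, take $\kappa=1$ and $b$ close to $\beta$. We have $H\le N_l(k_l-1)\log2$ and $(1/\beta-1)n_*=\lambda$. Since $\log2<0.8$, the claim follows.

For Theorem 2.4(i), take $\kappa=\kappa_*=1+\sqrt{1-\beta}$. Then $\kappa_*-\beta=\kappa_*(\kappa_*-1)$, so

$$
\frac{\kappa_*/\beta-1}{1-1/\kappa_*}=\sigma^2\kappa_*^2=\big(\sigma+\sqrt{\sigma^2-1}\big)^2 .
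$$

By (S.6) with $x=\log(n/p)$, we have $H\le\log(en/p)N_lG+k_lp$. If $r\ge(1+\delta)r_*$ and $b$ is close enough to $\beta$, the resulting coefficient of $N_lG$ in (S.7) is negative. Hence $\mathcal M_l\le Ck_lp=o(k_l\lambda)$. ∎

### S3.3 A lower bound on the marginal likelihood

**Lemma S3.1.** *For each $l$, let $f_l=k_l^{-1}\sum_he^{W_{\theta_{lh}}}$ be deterministic, with $k=\sum_l k_l\le n$. Suppose that $|\theta_{lh}|^2\le C\log n$, that all coordinates are bounded by $\tau/8$, and that for each $l$ the pairwise distances are at least $1+\max\{r,(\log k)^{1/2}\}$. Then whp*

$$
\log(Z/Z_0)\ge\sum_lN_l\,\mathbb E\log f_l-\{1+o(1)\}k\lambda-o(n).
$$

*Proof.* Restrict $Z$ to $m=k$ and to centres $\theta_l^*+\theta_{lh}+\zeta_{lh}$, where each $\zeta_{lh}$ ranges over the centred cube of side $1/(\sqrt p\log p)$. Each cube has volume $e^{-\{1+o(1)\}\lambda}$. These configurations respect the hard core, and (P2) applies to them.

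By (S.1), we may replace $\pi_k(\boldsymbol c)$ by $\prod_iw_{c_i}$ with $w_{lh}=N_l/(nk_l)$, at a cost $n^{-Ck}$. Keep only the labellings that send each observation to a centre of its own group. Their sum is $Z_0\prod_if^\zeta_{z_i}(\varepsilon_i)$, where $f_l^\zeta$ has the perturbed centres.

Now $W_{\theta+\zeta}=W_\theta+\zeta\cdot(\varepsilon-\theta)-|\zeta|^2/2$, and the logarithm of a sum of exponentials is convex. So the average of $\log f_l^\zeta$ over the cubes is at least $\log f_l-(\log p)^{-2}$. Jensen's inequality gives the result with $\sum_i\log f_{z_i}(\varepsilon_i)$ in place of its expectation.

Finally, ${\rm Var}(\log f_l)\le C\log^2n$, because $\log f_l\ge W_{\theta_{l1}}-\log k_l$ and $\mathbb Ef_l^\beta\le k_l$. Chebyshev's inequality completes the proof. ∎

### S3.4 Proof of Theorem 2.2

*Step 1: an upper bound for one group.* By Proposition S2.2(i), there is a bounded sequence $e_k\to0$ such that $X=\log\{Y+1/\log(ek)\}$ satisfies $\mathbb EX\le\gamma+e_k$ for every mixture with $k$ components. We claim that whp, for all $l$ and $k\le n$,

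$$
\log I_l(k)\le N_l(u_k+\gamma+e_k)-\{1-o(1)\}k\lambda+o(n).\tag{S.16}
$$

Group the labellings in $I_l(k)$ by their vector of proportions $\boldsymbol w$, which takes at most $(N_l+1)^k$ values. For such a labelling, $e^{-H(\boldsymbol c)}=\prod_iw_{c_i}$. Therefore

$$
I_l(k)\le{\rm vol}(B)^k\sum_{\boldsymbol w}\ \sup_{\boldsymbol\theta\in B^k}\prod_{i:z_i=l}f_{\boldsymbol w,\boldsymbol\theta}(\varepsilon_i).
$$

Let $\ell=\log\log n$. Take a net of $B$ with mesh $(\log n)^{-2}$ and at most $e^{Cp\ell}$ points. For any labelling, moving the centres to the net changes $\sum_iW_{\theta_{c_i}}(\varepsilon_i)$ by at most

$$
(\log n)^{-2}\Big\{\sum_h\sqrt{n_h}\,|X_{S_h}|+Cn\sqrt{\log n}\Big\}\le C(\log n)^{-2}(kp+n\log n)=o(kp+n).
$$

Expanding the product over labellings shows that $\log\prod_if(\varepsilon_i)$ changes by no more than this. It is therefore enough to control $e^{Ckp\ell}$ deterministic mixtures.

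For each of them, $\log f\le u_k+X$. Moreover, $X\ge-\log\log(en)$ and $\mathbb Ee^{\beta X}\le b_k+1$, so $\mathbb E\exp\{|X|/(C\ell)\}\le2$. Bernstein's inequality and a union bound give, whp for all these mixtures and all $k$,

$$
\sum_{i:z_i=l}\{X(\varepsilon_i)-\mathbb EX\}\le C\ell\big(\sqrt{nkp\ell}+kp\ell\big)\le n/\ell+Ckp\ell^4 .
$$

Since $\ell^4=o(\log p)$, this proves (S.16).

If the sum in $I_l$ is restricted to $M(\boldsymbol w)\le M_0$ and $k\to\infty$, the same proof adds $N_l\sigma^2\log M_0$ to the right side of (S.16).

*Step 2: the number of clusters.* Let $k_l^*=\lfloor N_l/n_*\rfloor$. Then $k_l^*\to\infty$ and $k_l^*\lambda\sim(\sigma^2-1)N_l$. Proposition S2.2(ii) and Lemma S3.1 give, whp,

$$
\log(Z/Z_0)\ge\sum_lN_l\{u_{k_l^*}+\gamma-(\sigma^2-1)\}-o(n).
$$

Put $t_l=k_l/k_l^*$. Uniformly in $k_l\ge1$, both $e_{k_l}$ and $\log(x_{k_l}/x_{k_l^*})$ are $o(1+|\log t_l|)$. For $k_l\ge(k_l^*)^{1/2}$, this follows from $e_k\to0$ and $x_k\sim\sigma^2\log k$. For smaller $k_l$, both are $O(\log\log k_l^*)$, while $|\log t_l|\ge\frac12\log k_l^*$.

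Combining the lower bound with (S.5), (S.11) and (S.16), we obtain

$$
\log\Pi(\mathcal G,\ k_1,\dots,k_{k_0}\mid\boldsymbol y)\le-(\sigma^2-1)\sum_lN_l\big\{t_l-1-\log t_l-o(1+t_l+|\log t_l|)\big\}.\tag{S.17}
$$

If some $|t_l-1|$ exceeds a fixed positive number, the right side is at most $-cn$. There are at most $n^{k_0}$ count vectors. Hence every $t_l$ tends to one a posteriori.

*Step 3: the cluster sizes.* Let $\boldsymbol w^{(l)}$ be the proportions within group $l$ under the labels $\boldsymbol c'$ of Lemma S1.1. For $t_l$ near one and fixed $M_0<1$, imposing $M(\boldsymbol w^{(l)})\le M_0$ adds $N_l\sigma^2\log M_0\le-cn$ to (S.17). So $M(\boldsymbol w^{(l)})\to1$ a posteriori.

The difference $1-M(\boldsymbol w^{(l)})$ is the average of $1+\beta(x-1)-x^\beta$ over the values $x=k_lw_h^{(l)}$. This function is nonnegative, and for each $\delta>0$ it is at least $c_\delta|x-1|$ when $|x-1|\ge\delta$. Hence $\sum_h|w_h^{(l)}-1/k_l|\to0$ a posteriori. Therefore

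$$
\sum_h|n_h-n_*|\le2|T|+\sum_l\Big\{N_l\sum_h|w_h^{(l)}-1/k_l|+|N_l-k_ln_*|\Big\}=o(n).
$$

The statement about $K_n$ follows from $|n-K_nn_*|\le\sum_h|n_h-n_*|$. ∎

### S3.5 Proof of Theorem 2.4(ii)

Let $L=\log(n/p)$, so that $L\ge\delta\log p$. Passing to a subsequence, we may assume that $r/(2\sigma\sqrt L)$ converges. Let $\kappa_0$ be the maximum of its limit and $1$. Then $1\le\kappa_0<\kappa_*$. The function

$$
\phi(\kappa)=\sigma^2\kappa(2-\kappa)-1
$$

is positive on $[1,\kappa_*)$, because it is decreasing there and $\kappa_*(2-\kappa_*)=\beta$.

*Lower bound on $Z$.* Fix $\kappa\in(\kappa_0,\kappa_*)$. For each group, take the centres of Proposition S2.2(ii) with $k=\lfloor n/(p\log p)\rfloor$, and multiply them by $\kappa$. Since $\log k\sim L$, their minimal squared distance is asymptotic to $4\sigma^2\kappa^2L$, so Lemma S3.1 applies. We have $W_{\kappa\theta}=\kappa W_\theta+(\kappa-\kappa^2)|\theta|^2/2$, and therefore

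$$
\mathbb E\log f_l\ge\mathbb E\max_hW_{\kappa\theta_h}-\log k\ge\{\phi(\kappa)-o(1)\}L .
$$

Also $k\lambda=O(n)$. Letting $\kappa\downarrow\kappa_0$ gives, whp,

$$
\log(Z/Z_0)\ge\{\phi(\kappa_0)-o(1)\}nL.\tag{S.18}
$$

*Excluding few clusters.* Fix $\chi\in(0,1)$ and suppose that $K_n\le e^{\chi L}$. By (S.6), $H\le(1+\chi L)N_lG+N_l$. Apply (S.5) and (S.7) with $\kappa=\kappa_0$, and use $0\le G\le1$. This gives

$$
\log\frac{Q(\mathcal G,\ K_n\le e^{\chi L})}{Z_0}\le nL\Big[\max\big\{0,\ (\kappa_0/b-1)\chi-\sigma^2\kappa_0(\kappa_0-1)\big\}+o(1)\Big].
$$

At $\chi=1$ and $b=\beta$, the second entry of the maximum equals $\phi(\kappa_0)>0$. For $\chi<1$ and $b$ close to $\beta$, the maximum is therefore strictly smaller than $\phi(\kappa_0)$. Comparing with (S.18) shows that $K_n>(n/p)^\chi$ a posteriori.

*Excluding many clusters.* Take $\kappa=1$ in (S.7) and use $H\le N_l\log n$. By (S.4) and (S.5), we have $\Pi(\mathcal G,\ K_n=k\mid\boldsymbol y)\le\exp(Cn\log n-k\lambda/2)$. Hence $K_n\le Cn/p$ a posteriori. ∎

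### S3.6 Proof of Proposition 2.5

Let $\hat v=\sum_i|\varepsilon_i|^2/(np)$, which equals $1+O_P\{(np)^{-1/2}\}$. Let $Z_v$ be $Z$ with $\mathcal L/v$ in place of $\mathcal L$. The posterior density of $v$ is proportional to its prior density times

$$
Z_v\exp\{-\tfrac12np(\log v+\hat v/v)\}.
$$

The proofs of (S.4) and Lemma S1.1 use only (S.3), Jensen's inequality and the prior. They therefore hold for $\mathcal L/v$, uniformly on the support of $v$. In particular, (S.4) and Step 1 of that lemma, without the restriction on $D$, give $|\log Z_v|\le Cn\log n$.

The exponent in the display is at least $cnp(v-\hat v)^2$ below its maximum. It is within $Cn$ of its maximum when $|v-\hat v|\le p^{-1/2}$, an interval of prior mass at least $cp^{-1/2}$. Hence $|v-1|\le p^{-1/3}$ a posteriori. It remains to check the other bounds uniformly over this range.

In Lemma S1.2, the quantity $F$ becomes $F/v$, and the integral over $\bar\theta$ is still at most $n^{-p/2}e^{Cp}$. Thus (S.7) holds with $\kappa/b$ replaced by $\kappa/(bv)$ and $r^2$ by $r^2/v$. Every use of (S.7) leaves a fixed margin, which absorbs this change.

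Lemma S3.1 and (S.16) involve only labellings that send each observation to a centre within $O\{(\log n)^{1/2}\}$ of its true centre. For these, (S.3) gives $|\mathcal L|\le C(kp+n\log n)$. Hence $|\mathcal L/v-\mathcal L|=o(kp+n)$, which the error terms of both bounds absorb. ∎
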